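# The height and the profile of random union–find trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to an error that is bounded in probability, the height of the tree that the union–find algorithm builds from randomly ordered edges on $n$ elements. For union by size it is $c_1\log n-c_2\log\log n$ with explicit constants $c_1\approx0.566$ and $c_2\approx0.373$. For union by rank it is $\log_8 n$. For union by size we also find the order of the profile at every depth $\alpha\log n$ with $0<\alpha<c_1$. The proofs use a continuous time embedding and a complex transform of the cluster sizes.

## 1. Introduction

A union–find tree represents a set by a rooted tree on its elements [Galler and Fischer (1964)]. Two sets are united by making one root a child of the other, and the set of an element is found by walking to the root. The depth of an element is therefore the cost of a search. The height is the cost of the worst search, and the profile, which counts the elements by depth, describes all these costs together.

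Two linking rules are standard. Union by size attaches the smaller set to the larger one, and union by rank attaches the lower tree to the higher one. Both keep the height at most $\log_2 n$, and this bound can be attained [see Tarjan and van Leeuwen (1984)].

The average case has been studied in two models that go back to Yao (1976). In the random graph model the edges of the complete graph arrive in random order. In the random tree model only the edges of a uniform spanning tree arrive. Earlier work on these models concerns total costs, in particular the sum over all unions of the size of the smaller set, which is the total path length under union by size. Knuth and Schönhage (1978) found that its mean is asymptotic to $\pi^{-1}n\log n$ in the random tree model; see also Chassaing and Marchand (2004). For the random graph model, Bollobás and Simon (1993) proved that the mean is asymptotic to $2.0847\ldots n$. Heights of union–find trees under simpler models of randomization were treated by Devroye (1987). To our knowledge, the height in the random graph model has not been determined for either rule, even to first order.

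We solve this problem for both rules. Our main result, Theorem 6.1, says that the height under union by size is
$$\frac{2}{3\gamma}\log n-\frac{3}{2\beta\gamma}\log\log n+O_P(1),$$
where $\beta\approx3.41$ and $\gamma\approx1.178$ are defined in Lemma 4.2. Theorem 7.1 gives $\log_8n+O_P(1)$ for union by rank. The leading terms are about $0.392\log_2 n$ and $0.333\log_2n$.

Theorem 6.2 describes the profile under union by size. Up to $k\approx0.332\log n$, the number of elements of depth at least $k$ has order $n(2+\sqrt2)^{-k}$. Beyond this depth it is governed by the few sets of size about $n^{2/3}$ that appear at the phase transition of the random graph, and it decays faster. We do not obtain limit laws for the bounded errors.

The proofs compare the subtrees of the union–find tree with a branching random walk. Transforms with a complex parameter were used for branching random walks by Biggins (1992) and for tree profiles by Chauvin et al. (2005). Here Fourier inversion of such a transform produces a coupling with summable errors. The logarithmic correction then comes from the barrier method of Bramson (1978), developed for branching random walks by Addario-Berry and Reed (2009), Hu and Shi (2009) and Aïdékon (2013). We use it in the form given by Mallein (2016).

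Section 2 introduces the two models, and Section 3 reduces the first to the second. Section 4 computes the transform and constructs the coupling. Section 5 contains the estimates for the random tree model, from which the main theorems follow in Section 6. Section 7 applies the same reduction to union by rank.

## 2. The framework

Give each pair of elements of $[n]=\{1,\dots,n\}$ an independent exponential arrival time with mean $n$. Let $G_t$ be the graph of the pairs that have arrived by time $t$. The order of arrival is uniform, so this is the random graph model.

A *cluster* is a set that is a component of some $G_t$, and a *merge* is an arrival that joins two components. The smaller of the two is called *light* and the other *heavy*, with ties decided by fair coins. The *history* of a cluster is the binary tree of the merges that formed it, together with these coins. Functions of histories are always assumed not to depend on the labels of the elements.

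Under union by size, the root of the light cluster becomes a child of the root of the heavy one. Thus the depth of an element in the tree of a cluster $\Gamma$ is the number of light clusters that contain it and are proper subsets of $\Gamma$. Write $h(\Gamma)$ for the height of this tree and $Z_k(\Gamma)$ for its number of elements at depth $k$. We study
$$H_n:=h([n]),\qquad U_k(n):=\sum_{i\ge k}Z_i([n]).$$

The subtrees of the root of $\Gamma$ are light clusters, which we call the *offspring* of $\Gamma$. Their sizes add up to $|\Gamma|-1$, and each is at most $|\Gamma|/2$. A *line* of length $k$ is a sequence $\Gamma=\Gamma_0,\dots,\Gamma_k$ in which each term is an offspring of the previous one. There are $Z_k(\Gamma)$ such lines.

For the random tree model, take a uniform tree on $s$ labelled vertices. Give its edges independent uniform marks $\omega_e\in[0,1]$ and insert them in increasing order. We write $P_s$ and $E_s$ for this model.

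### General notation

The letters $c,C$ denote positive constants that may change from line to line. We write $f\asymp g$ if $cg\le f\le Cg$, and $O_P(1)$ for a tight sequence. Throughout, $n$ is large and
$$N:=\lfloor n^{2/3}\rfloor,\qquad q_s:=\frac{s^{s-1}e^{-s}}{s!}=\frac{1+O(1/s)}{\sqrt{2\pi}\,s^{3/2}}.$$

The following lemma is classical [Knuth and Schönhage (1978), Pitman (1999)].

**Lemma 2.1.** *Under $P_s$, $s\ge2$, the light part of the last merge has size $i<s/2$ with probability*
$$r(s,i)=\frac{s}{s-1}\,\frac{q_iq_{s-i}}{q_s}.$$
*For $i=s/2$ this expression has to be halved. Given $i$, the histories of the two parts are independent with laws $P_i$ and $P_{s-i}$.*

*Proof.* Among the $(s-1)s^{s-2}$ trees with a distinguished last edge, exactly $i^{i-1}(s-i)^{s-i-1}$ induce a given partition into parts of sizes $i$ and $s-i$. Given the partition, the two trees and the orders of their edges are uniform and independent. ∎

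Consequently, given their sizes, the offspring of a cluster under $P_s$ have independent histories with the corresponding laws $P_j$.

## 3. Relationships between the two models

Under $P_s$, let $a_e$ and $b_e$ be the sizes of the clusters merged by the edge $e$. Then $\sum_ea_eb_e=\binom s2$. Set
$$Y:=\sum_e a_eb_e(1-\omega_e)\in\Big[0,\tbinom s2\Big],\qquad w_s(t):=\binom ns s^{s-2}\Big(\frac tn\Big)^{s-1}e^{-\frac tn\left(s(n-s)+\binom s2\right)}.$$

**Lemma 3.1.** (1) *Let $F\ge0$ be a function of the history of a cluster and of the times of its merges. Then*
$$E\sum_{\Gamma\text{ component of }G_t,\ |\Gamma|=s}F(\Gamma)=w_s(t)\,E_s\big[Fe^{tY/n}\big],$$
*where on the right the edge $e$ arrives at time $t\omega_e$.*

(2) *We have $\sup_sE_s\exp(3Ys^{-3/2})<\infty$.*

(3) *For $s\le N$ we have $w_s(1)\ge cns^{-5/2}$ and*
$$w_s(t)\le Cns^{-5/2}e^{-s(t-1)^2/8}\quad(t\le2),\qquad w_s(t)e^{t\binom s2/n}\le Cns^{-5/2}e^{-st/8}\quad(t>2).$$

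*Proof.* (1) Fix a set $\Gamma$ of size $s$, a spanning tree of it, and times $t\omega_e$. This tree performs the merges inside $\Gamma$ at these times exactly when, for each $e$, the edge $e$ arrives at time $t\omega_e$ and is the first of the $a_eb_e$ edges between its two parts. These sets of edges are disjoint. The density in $(\omega_e)$ is therefore
$$(t/n)^{s-1}\exp\Big(-\frac tn\sum_ea_eb_e\omega_e\Big).$$
Multiply by the probability that no edge leaves $\Gamma$, and sum over trees and sets.

(2) The same computation shows that the random graph on $s$ vertices with edge probability $1-e^{-\lambda}$ is connected with probability $s^{s-2}\lambda^{s-1}e^{-\lambda\binom s2}E_se^{\lambda Y}$. For $\ell\ge1$, there are at most $s^{s-2}(Cs^{3/2})^\ell\ell^{-\ell/2}$ connected graphs with $s$ vertices and $s-1+\ell$ edges [Bollobás (2001), Section 5.4]. Hence
$$E_se^{\lambda Y}\le\Big(\frac{e^\lambda-1}{\lambda}\Big)^{s-1}\Big(1+\sum_{\ell\ge1}\big(Cs^{3/2}(e^\lambda-1)\big)^\ell\ell^{-\ell/2}\Big).$$
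This is bounded for $\lambda=3s^{-3/2}$.

(3) We have $\binom ns=\frac{n^s}{s!}\exp\big(-\binom s2/n-\vartheta s^3/n^2\big)$ with $0\le\vartheta\le1$. Therefore
$$w_s(t)\asymp ns^{-5/2}\,t^{s-1}e^{s(1-t)}\exp\Big(\frac{(t-1)s^2+(t+1)s}{2n}\Big).$$
For $t\le2$, use $t-1-\log t\ge(t-1)^2/4$ and $s^2/n\le\sqrt s$. For $t>2$, use $t-1-\log t\ge t/7$ and $s/n\le n^{-1/3}$. ∎

The next two propositions say that the random graph model behaves like a collection of about $ns^{-5/2}$ random tree models of each size $s\le N$.

**Proposition 3.2.** *For every $\varepsilon>0$ there are an integer $B$, a constant $C_\varepsilon$ and events $\Omega_n$ with $P(\Omega_n)\ge1-\varepsilon$ such that:*

(1) *on $\Omega_n$, at most $B$ light clusters have size at least $N$;*

(2) *for $s<N$ and every function $F\ge0$ of the history,*
$$E\Big[\sum_{\Gamma\text{ light},\,|\Gamma|=s}F(\Gamma);\ \Omega_n\Big]\le C_\varepsilon\,ns^{-5/2}E_sF.$$

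*Proof.* The size of the component of a vertex in $G_t$ is dominated by the total progeny of a Poisson$(t)$ Galton–Watson process. This progeny equals $i$ with probability $q_it^{i-1}e^{i(1-t)}\le eq_i$, and it is infinite with probability at most $2(t-1)_+$. So it is at least $j$ with probability at most $C(j^{-1/2}+(t-1)_+)$.

Let $1\le j\le s\le N$. Given a component $\Gamma$ of size $s$ at time $t$, the graph on the other vertices is an independent random graph. The expected rate at which $\Gamma$ merges with a cluster of size at least $j$ is therefore at most $Cs(j^{-1/2}+(t-1)_+)$. Sum a function $F(\Gamma,t)\ge0$ over all such merges, where $t$ is the time of the merge. Integrating over $t$ and using Lemma 3.1(1) and (3), we find that the expected sum is at most
$$Cns^{-2}j^{-1/2}\Big(\sup_{t\le2}E_s\big[Fe^{tY/n}\big]+\sup_{t>2}E_sF\Big).\tag{3.1}$$

The clusters of size at least $N$ form a subtree of the history of $[n]$. Its branch points correspond to the light clusters of size at least $N$, so there are fewer of these than there are leaves of the subtree. A leaf is created when a cluster of size $s\in[N/2,N)$ merges with one of size at least $N-s$. By (3.1) with $F=1$ and Lemma 3.1(2), the expected number of leaves is at most
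$$Cn\sum_{N/2\le s<N}s^{-2}(N-s)^{-1/2}\le C.$$
Markov's inequality gives $B$ such that (1) fails with probability at most $\varepsilon/2$.

Call a light cluster of size $s<N$ *exceptional* if it merges at a time $t\le2$ and $tY/n>y$, where $Y$ is computed from its merge times divided by $t$. By Lemma 3.1(2),
$$E_s\big[e^{2Y/n};\,Y>yn/2\big]\le C\exp(-yns^{-3/2}/2).$$
For $y\ge1$, (3.1) with $j=s$ thus bounds the expected number of exceptional clusters by
$$C\sum_{s<N}ns^{-5/2}\exp(-yns^{-3/2}/2)\le Ce^{-y/4}.$$
Choose $y$ so that this is at most $\varepsilon/2$. Let $\Omega_n$ be the event that (1) holds and no cluster is exceptional. Then (2) follows from (3.1) with $j=s$, applied to $F$ times the indicator of not being exceptional. ∎

**Proposition 3.3.** *Let $F\ge0$ be a bounded function of the history that vanishes for sizes above $N$. Let $\Sigma_F$ be the sum of $F$ over the components of $G_1$, and let $\nu:=n\sum_ss^{-5/2}E_sF>0$. Then*
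$$P(\Sigma_F<c\nu)\le C\|F\|_\infty/\nu.$$

*Proof.* Lemma 3.1 and $Y\ge0$ give $E\Sigma_F\ge c\nu$. Consider two disjoint sets of sizes $a$ and $b$. The probability that both are components with prescribed histories is $e^{ab/n}$ times the product of the individual probabilities. On the other hand,
$$\binom{n-a}{b}\le\binom nbe^{-ab/n}.$$
Hence $\operatorname{Var}\Sigma_F\le\|F\|_\infty E\Sigma_F$, and Chebyshev's inequality applies. ∎

## 4. The transform of the offspring sizes

Let $K(s,j)$ be the expected number of offspring of size $j$ under $P_s$. For complex $w$ with $\operatorname{Re}w\ge1$, and with $\varphi(x):=(x(1-x))^{-3/2}$, define
$$M_s(w):=\sum_jK(s,j)j^w,\qquad m(w):=\frac{\int_0^{1/2}x^w\varphi(x)\,dx}{\int_0^{1/2}(1-(1-x)^w)\varphi(x)\,dx}.$$
The real part of the denominator is at least its value at $\operatorname{Re}w$. Thus $|m(w)|\le m(\operatorname{Re}w)\le1$.

**Lemma 4.1.** *For $s\ge1$ and $\operatorname{Re}w\ge1$,*
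$$|M_s(w)-m(w)s^w|\le C|w|\,s^{\operatorname{Re}w-1/2}.$$

*Proof.* Let $g(x):=x^w-m(w)(1-(1-x)^w)$. Then $g(0)=0$, $|g'|\le2|w|$ on $[0,1/2]$, and $\int_0^{1/2}g\varphi=0$. In particular,
$$|g\varphi|\le C|w|x^{-1/2},\qquad |(g\varphi)'|\le C|w|x^{-3/2}.$$
For $i<s/2$ we have $r(s,i)=(2\pi)^{-1/2}s^{-3/2}\varphi(i/s)(1+O(1/i))$. Comparing the Riemann sum with the integral gives
$$\Big|\sum_ir(s,i)g(i/s)\Big|\le C|w|/s.$$

Put $d_s:=M_s(w)-m(w)s^w$, so that $|d_1|\le1$. Lemma 2.1 gives $M_s=\sum_ir(s,i)(i^w+M_{s-i})$, that is,
$$d_s=\sum_ir(s,i)\,d_{s-i}+s^w\sum_ir(s,i)g(i/s).$$
Since $r(s,i)\ge ci^{-3/2}$ for $i\le s/2$, we also have
$$\sum_ir(s,i)(1-i/s)^{\operatorname{Re}w-1/2}\le1-\sum_ir(s,i)\frac{i}{2s}\le1-cs^{-1/2}.$$
The claim follows by induction on $s$. ∎

**Lemma 4.2.** *The function $\psi:=-\log m$ is strictly concave on $[1,\infty)$, and $\psi(3/2)=\log(2+\sqrt2)$. The ratio $\psi(b)/b$ has a unique maximizer $\beta$, and $\beta>3/2$. Moreover,*
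$$\gamma:=\psi(\beta)/\beta=\psi'(\beta),\qquad b\psi'(b)>\psi(b)\quad\text{for }1<b<\beta.$$

*Proof.* By Lemma 4.1, $m$ is a limit of log-convex functions on $[1,\infty)$. Elementary integration gives
$$m(1)=1,\qquad m(3/2)=\frac{2\sqrt2-2}{2\sqrt2},\qquad m(2)=\frac{4-\pi}{4+\pi}.$$
So $\psi$ is concave, analytic and not linear, hence strictly concave. It follows that $b\psi'(b)-\psi(b)$ is strictly decreasing. Finally, $\psi(b)/b$ equals $0.818\ldots$ at $b=3/2$, equals $1.059\ldots$ at $b=2$, and tends to $\log2$ as $b\to\infty$. ∎

### The tilted chain

Fix $b\in[3/2,\beta]$. From now on, constants may depend on $b$. Let $J_0=s,J_1,\dots$ be the Markov chain that moves from $u\ge2$ to $j$ with probability $K(u,j)j^b/M_u(b)$ and is killed at the step after it reaches $1$. Any event or expectation involving $J_k$ is restricted to survival up to time $k$.

The chain at least halves at every step. Also, the ratio $M_u(b)/(m(b)u^b)=1+O(u^{-1/2})$ is positive for $u\ge2$. The product of these ratios along any path therefore lies between two positive constants. For $F\ge0$ this gives the many-to-one estimate
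$$E_s\sum_{\text{lines of length }k}F(|\Gamma_0|,\dots,|\Gamma_k|)\asymp s^bm(b)^k\,E\big[J_k^{-b}F(J_0,\dots,J_k)\big],\tag{4.1}$$
uniformly in $s$, $k$ and $F$.

**Lemma 4.3.** *The chain can be coupled with i.i.d. variables $\xi_i\ge\log2$ that have an exponential moment, mean $\psi'(b)$ and positive variance, in the following way. Call step $r+1$* faulty *if $J_r=1$ or*
$$|\log(J_r/J_{r+1})-\xi_{r+1}|>J_r^{-1/10}.$$
*Given the first $r$ steps of both sequences, step $r+1$ is faulty with probability at most $CJ_r^{-1/10}$. If none of the first $r$ steps is faulty, then $W_j:=\xi_1+\dots+\xi_j$ satisfies*
$$|\log(s/J_j)-W_j|\le C_1:=15\qquad(j\le r).\tag{4.2}$$

*Proof.* Let $\eta_u\ge\log2$ have the law of $\log(u/J_1)$ given $J_0=u\ge2$. Since $M_u(1)=u-1$, the expectations $Ee^{(b-1)\eta_u}$ are bounded in $u$. By Lemma 4.1,
$$Ee^{-i\tau\eta_u}=\frac{m(b+i\tau)}{m(b)}+O\big((1+|\tau|)u^{-1/2}\big).$$
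So $\eta_u$ converges in law to a variable $\xi$ with $Ee^{-z\xi}=m(b+z)/m(b)$ for $z>1-b$. It has mean $\psi'(b)$, and it is not constant because $\psi$ is not linear.

The two characteristic functions differ by at most $C\min\{|\tau|,(1+|\tau|)u^{-1/2},1\}$. Let $\Delta$ be the difference of the two distribution functions. Plancherel's identity gives
$$\int\Delta^2\le C\int_0^\infty\min\{\tau,(1+\tau)u^{-1/2},1\}^2\,\frac{d\tau}{\tau^2}\le Cu^{-1/2}.$$
Apply the Cauchy–Schwarz inequality on $[0,\log u]$ and the exponential tails beyond it. This yields $\int|\Delta|\le Cu^{-1/5}$, so that $E|\eta_u-\xi|\le Cu^{-1/5}$ under the quantile coupling.

Use this coupling at each step, driven by independent uniform variables, and apply Markov's inequality. The bound (4.2) holds because the chain halves and $\sum_{j\ge0}2^{-j/10}<15$. ∎

## 5. Height and profile in the random tree model

Put $\mu:=\psi'(b)$ and
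$$S_j:=W_j-\mu j,\qquad X_j:=\log(s/J_j)-\mu j.$$
We use four known facts about the centred random walk $S$. There is a constant $C_0$ such that the following hold.

- **(R1)** For $y\ge0$, $P(\min_{j\le i}S_j\ge-y)\le C(1+y)(i+1)^{-1/2}$, and the same holds for $-S$ [Kozlov (1976)].
- **(R2)** For all $a$, $P(a\le S_i\le a+1)\le C(i+1)^{-1/2}$ [Petrov (1975)].
- **(R3)** For large $i$ and $|a|\le2\sqrt i$, $P(a\le S_i\le a+C_0)\ge ci^{-1/2}$. This follows from the Berry–Esseen theorem.
- **(R4)** If $0\le a_k=O(\sqrt k)$, then for large even $k$,
$$P\Big(\min_{j\le k/2}S_j\ge0,\ \min_{k/2<j\le k}S_j\ge a_k,\ S_k\le a_k+C_0\Big)\ge ck^{-3/2}$$
[Aïdékon and Shi (2010); see also Shi (2015), Appendix A].

### 5.1. The height

In this subsection $b=\beta$. Then $\mu=\gamma$, the increments of $S$ and $X$ are at least $\log 2-\gamma$, and the weight $s^\beta m(\beta)^kJ_k^{-\beta}$ in (4.1) equals $e^{\beta X_k}$.

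A *barrier* is a nondecreasing sequence $(g_j)$ with $g_0\le0$ and $g_{j'}-g_j\le\log(j'-j+1)$ for $j\le j'$.

**Lemma 5.1.** *For every barrier, every $s$, every $i\ge0$ and every $z\ge0$,*
$$P(X_j\ge g_j\text{ for }j\le i,\ X_i\le g_i+z)\le C(1+|g_0|)(1+z)^3(i+1)^{-3/2}.$$
*The same bound holds for $S$.*

*Proof.* We begin with $S$. Let $i':=\lfloor i/3\rfloor$. On the event in question, the first $i'$ steps stay above $g_0$, and the last $i'$ steps satisfy $S_i-S_{i-j}\le z+\log(j+1)$ for $j\le i'$. Given these two blocks, the sum of the remaining steps must lie in an interval of length $z$. By (R1) and (R2), the probability is at most
$$C(1+|g_0|)(1+z)(i+1)^{-1}p,\qquad p:=P\big(S_j\le z+\log(j+1)\text{ for }j\le i'\big).$$
For a constant barrier the logarithm is absent. Then (R1) gives the required bound, even with $(1+z)^2$ in place of $(1+z)^3$.

In general, decompose $p$ according to the first time $\rho$ at which $S$ attains its maximum on $[0,i']$. Apply the constant barrier case to the first $\rho$ steps in reverse order, and (R1) to the other steps. We get
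$$p\le C\sum_{\rho\le i'}\frac{(1+z+\log(\rho+1))^2}{(\rho+1)^{3/2}(i'-\rho+1)^{1/2}}\le\frac{C(1+z)^2}{(i+1)^{1/2}}.$$
This proves the bound for $S$.

For $X$, if none of the first $i$ steps is faulty, use (4.2) and the bound for $S$. Suppose instead that the first faulty step is $r+1\le i$. Survival up to time $i$ forces $J_r\ge2^{i-r}$, and the event forces $X_r\le g_r+z+(\gamma+1)(i-r)$. Apply the bound for $S$ up to time $r$ and Lemma 4.3 to step $r+1$. The probability of this case is at most
$$C(1+|g_0|)(1+z)^3(i-r)^3\,2^{-(i-r)/10}(r+1)^{-3/2}.$$
Summing over $r$ completes the proof. ∎

**Proposition 5.2.** *Let $\ell(k):=\gamma k+\frac{3}{2\beta}\log(k+1)$.*

(1) *If $y:=\ell(k)-\log s>0$, then $P_s(h\ge k)\le C(1+y)e^{-\beta y}$.*

(2) *There is a constant $L$ such that $P_s(h\ge k)\ge c$ for all large even $k$ and all $s$ with $\log s\ge\ell(k)+L$.*

*Proof.* Since $\beta>3/2$, the sequence
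$$f_j:=\frac3{2\beta}\log\frac{k+1}{k-j+1},\qquad 0\le j\le k,$$
is a barrier. It satisfies $f_k=\ell(k)-\gamma k$ and
$$\sum_{i\le k}e^{\beta f_i}(i+1)^{-3/2}\le C.\tag{5.1}$$
Along a line we also write $X_j=\log(s/|\Gamma_j|)-\gamma j$.

(1) Every line of length $k$ has $X_k\le f_k-y$. Let $i\ge1$ be the first index with $X_i\le f_i-y$. Then $X_{i-1}\le f_{i-1}-y+\gamma+1$. Count the initial segments of length $i$ by (4.1), and apply Lemma 5.1 up to time $i-1$. This gives
$$P_s(h\ge k)\le C\sum_{i=1}^ke^{\beta(f_i-y)}(1+y)i^{-3/2},$$
and (5.1) applies.

(2) Put $A:=C_0+C_1+1$. Let $Z^*$ count the lines of length $k$ with $X_j\ge f_j-A$ for all $j\le k$ and $X_k\le f_k+A$.

Let $\mathcal E$ be the event in (R4) with $a_k=f_k$. On $\mathcal E$ we have $S_j\ge f_j-1$ for all $j\le k$. So if no step is faulty, the chain satisfies the conditions defining $Z^*$. If $\mathcal E$ holds and the first faulty step is $r+1\le k$, then
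$$S_r\le f_k+C_0+(\gamma-\log2)(k-r),\qquad\text{and hence}\qquad J_r\ge e^{L-C_0-C_1}2^{k-r}.$$
By Lemmas 5.1 and 4.3, the total probability of these cases is at most
$$Ce^{-L/10}\sum_{r<k}(k-r)^32^{-(k-r)/10}(r+1)^{-3/2}\le Ce^{-L/10}k^{-3/2}.$$
For large $L$ this is less than $P(\mathcal E)/2$. Then (4.1) gives $E_sZ^*\ge ce^{\beta f_k}k^{-3/2}\ge c$.

We turn to the second moment. Consider a line of length $i$ with $z:=X_i-f_i+A\ge0$. By (4.1) and Lemma 5.1, its expected number of continuations counted by $Z^*$ is at most
$$Ce^{\beta(f_k-f_i-z)}(1+z)(k-i+1)^{-3/2}=C(1+z)e^{-\beta z}.\tag{5.2}$$
In particular, $E_sZ^*\le C$.

Suppose that the last cluster of this line has offspring of relative sizes $x_1,x_2,\dots$. The sum of the bounds (5.2) over these offspring is at most
$$C(1+z)e^{-\beta z}\sum_ax_a^\beta(1+|\log x_a|)\le C(1+z)e^{-\beta z},$$
because $\sum_ax_a\le1$ and $\beta>1$. Now classify pairs of distinct lines by the index $i$ of their last common cluster. Conditional independence of the offspring and (4.1) give
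$$E_sZ^*(Z^*-1)\le C\sum_{i<k}e^{\beta f_i}E\big[(1+z_i)^2e^{-\beta z_i};\ X_j\ge f_j-A\text{ for }j\le i\big],$$
where $z_i=X_i-f_i+A$. By Lemma 5.1 each expectation is at most $C(i+1)^{-3/2}$, so the sum is bounded by (5.1). Hence $P_s(Z^*>0)\ge(E_sZ^*)^2/E_s(Z^*)^2\ge c$. ∎

### 5.2. The profile

**Proposition 5.3.** *Let $b\in[3/2,\beta)$ and $e_k(s):=s^bm(b)^k(k+1)^{-1/2}$.*

(1) *For all $s$ and $k$, $E_sZ_k\le Ce_k(s)$.*

(2) *If $k$ is large and $|\log s-\mu k|\le\sqrt k$, then $P_s(Z_k\ge ce_k(s))\ge c$.*

(3) *For all $k$, $\sum_ss^{-5/2}E_sZ_k\le C(2+\sqrt2)^{-k}$.*

*Proof.* For $y\ge1$, Lemma 4.3 gives
$$P(\text{the first faulty step is }r+1,\ J_r\ge y)\le CE\big[(se^{-W_r})^{-1/10};\ se^{-W_r}\ge e^{-C_1}y\big].\tag{5.3}$$
Summing (R2) over unit intervals shows that this is at most $Cy^{-1/10}(r+1)^{-1/2}$.

(1) Split according to the first faulty step. Survival up to time $k$ forces $J_r\ge2^{k-r}$, so
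$$EJ_k^{-b}\le CE\big[(se^{-W_k})^{-b};\ se^{-W_k}\ge e^{-C_1}\big]+\sum_{r<k}P(\text{the first faulty step is }r+1,\ J_r\ge2^{k-r}).\tag{5.4}$$
By (R2) and (5.3), the right-hand side is at most $C(k+1)^{-1/2}$. Now use (4.1).

(3) Take $b=3/2$. By (4.1) it suffices to bound $\sum_ss^{-1}EJ_k^{-3/2}$. Insert (5.3) into (5.4), and sum over $s$ inside the expectations. For $a\in\{3/2,1/10\}$, $v\ge1$ and $\sigma\ge e^{-C_1}$ we have
$$\sum_{s\ge\sigma v}s^{-1}(s/v)^{-a}\le C\sigma^{-a}.$$
The total is therefore at most $C+C\sum_{r<k}2^{-(k-r)/10}\le C$.

(2) By Lemma 4.2, $\kappa:=b\mu-\psi(b)$ is positive. Put $\delta:=\kappa/(2b)$. Let $\mathcal E$ be the event that $S_j\ge-A-\delta j$ for all $j\le k$ and
$$L\le\log s-W_k\le L+C_0.$$
For $k$ large in terms of $L$, the last condition has probability at least $ck^{-1/2}$ by (R3). By Chernoff's bound and (R2), the probability that it holds while the first condition fails is at most
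$$C\sum_{j\le k}e^{-cA-cj}(k-j+1)^{-1/2}\le Ce^{-cA}k^{-1/2}.$$
Fix $A$ so large that $P(\mathcal E)\ge ck^{-1/2}$, with $c$ independent of $L$.

If $\mathcal E$ holds and the first faulty step is $r+1\le k$, then $J_r\ge e^{L-C_1}2^{k-r}$. By (5.3) these cases have total probability at most $Ce^{-L/10}k^{-1/2}$. Fix $L$ so large that this is less than $P(\mathcal E)/2$.

Let $Z^*\le Z_k$ count the lines of length $k$ with $\log(s/|\Gamma_j|)-\mu j\ge-A-C_1-\delta j$ for all $j\le k$. On $\mathcal E$, if no step is faulty, the chain satisfies this condition and $J_k\le C$. Thus (4.1) gives $E_sZ^*\ge ce_k(s)$.

For the second moment, classify pairs of lines as before. Apply (1) to the offspring of the last common cluster $\Gamma_i$, and use that the $b$th powers of their sizes add up to at most $|\Gamma_i|^b$. By (4.1),
$$E_sZ^*(Z^*-1)\le Cs^{2b}m(b)^{2k}\sum_{i<k}\frac{E[e^{-bX_i-\kappa i};\ X_i\ge-A-C_1-\delta i]}{k-i}\le Ce_k(s)^2.$$
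Since $e_k(s)\ge1$ for large $k$, the Paley–Zygmund inequality finishes the proof. ∎

## 6. Height and profile in the random graph model

We can now prove the main theorem.

**Theorem 6.1.** *In the random graph model with union by size,*
$$H_n=\frac{2}{3\gamma}\log n-\frac{3}{2\beta\gamma}\log\log n+O_P(1).$$

*Proof.* Let the real number $k_n$ solve $\ell(k_n)=\frac23\log n$. It differs from the stated centring by $O(1)$.

For the upper bound, let $k=\lceil k_n\rceil+d$ with an integer $d\ge1$, and fix $\beta'\in(3/2,\beta)$. For $s<N$ we have $\ell(k)-\log s\ge\gamma d+\log(N/s)$. By Propositions 3.2 and 5.2(1), the probability that $\Omega_n$ holds and some light cluster of size less than $N$ has $h\ge k$ is at most
$$C\,C_\varepsilon e^{-\beta'\gamma d}\sum_{s<N}ns^{-5/2}(s/N)^{\beta'}\le C\,C_\varepsilon e^{-\beta'\gamma d}.$$
If $\Omega_n$ holds and there is no such cluster, then each element lies in at most $k$ light clusters of size less than $N$ and in at most $B$ others. Hence $H_n\le k+B$. Choose first $\varepsilon$ small and then $d$ large.

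For the lower bound, let $k$ be the largest even integer not exceeding $k_n-d$. Let $F$ be the indicator that a cluster has size at most $N$ and height at least $k$. By Proposition 5.2(2), $E_sF\ge c$ whenever $e^{L-\gamma d}n^{2/3}\le s\le N$. For large $d$ and then large $n$, Proposition 3.3 therefore applies with $\nu\ge ce^{3\gamma d/2}$. Depths never decrease, so
$$P(H_n<k)\le P(\Sigma_F=0)\le Ce^{-3\gamma d/2}.\qquad∎$$

The profile has two regimes, separated by the first of the constants
$$\alpha_1:=\frac{2}{3\psi'(3/2)}\approx0.332,\qquad\alpha_2:=\frac2{3\gamma}\approx0.566.$$

**Theorem 6.2.** *Fix $\alpha\in(0,\alpha_2)$ and let $k=\lfloor\alpha\log n\rfloor$. Then $\log U_k(n)=\log\Phi_n+O_P(1)$, where*
$$\Phi_n=\begin{cases}n\,(2+\sqrt2)^{-k},&\alpha\le\alpha_1,\\[2pt] n^{2b/3}\,m(b)^k\,(\log n)^{-1/2},&\alpha>\alpha_1,\end{cases}$$
*and in the second case $b\in(3/2,\beta)$ is the solution of $\psi'(b)=2/(3\alpha)$.*

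*Proof.* On $\Omega_n$, an element of depth at least $k$ lies in at least $k-B$ light clusters of size less than $N$. In one of them it has depth exactly $k-B-1$. Proposition 3.2 gives
$$E[U_k(n);\Omega_n]\le C_\varepsilon\sum_{s<N}ns^{-5/2}E_sZ_{k-B-1}.$$
This is $O(\Phi_n)$, by Proposition 5.3(3) in the first case and by Proposition 5.3(1) in the second. The upper bound follows from Markov's inequality.

For the lower bound, call a cluster $\Gamma$ *rich* if $Z_k(\Gamma)\ge ce_k(|\Gamma|)$, with the constant of Proposition 5.3(2).

Suppose that $\alpha\le\alpha_1$, and take $b=3/2$. Let $F(\Gamma)=|\Gamma|^{3/2}$ for rich clusters with $\mu k-\sqrt k\le\log|\Gamma|\le\mu k$, and let $F=0$ otherwise. These sizes are at most $N$. We have $\|F\|_\infty\le n$ and $\nu\ge cn\sqrt k$. By Proposition 3.3, with probability tending to one,
$$U_k(n)\ge cm(3/2)^kk^{-1/2}\,\Sigma_F\ge c\Phi_n.$$

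Suppose that $\alpha>\alpha_1$, so that $\mu k=\log N+O(1)$. For small $\delta>0$, let $F$ be the indicator of being rich with size in $[\delta N,N]$. Then $\nu\ge c\delta^{-3/2}$ for large $n$. With probability at least $1-C\delta^{3/2}$, some component of $G_1$ has $F=1$, and then $U_k(n)\ge c\delta^b\Phi_n$. ∎

**Remark 6.3.** If the first formula for $\Phi_n$ remained valid at all depths, the height would be about $\log n/\log(2+\sqrt2)\approx0.814\log n$. The elements counted by that formula come from clusters of size about $e^{\psi'(3/2)k}$. At $k=\alpha_1\log n$ this size reaches $n^{2/3}$, and by Proposition 3.2(1) only boundedly many light clusters are larger.

## 7. Union by rank

Under union by rank, a singleton has rank $0$. A merge of clusters with different ranks has the larger of the two ranks, and a merge of two clusters of rank $\rho$ has rank $\rho+1$. The rank $R(\Gamma)$ is the height of the tree of $\Gamma$, and $R(\Gamma)\ge k$ implies $|\Gamma|\ge2^k$.

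The rank is also the Horton–Strahler number of the history. For uniform binary trees this parameter was analysed through a quadratic recursion by Flajolet, Raoult and Vuillemin (1979) and Kemp (1979). Our recursion (7.1) is a perturbation of theirs.

**Theorem 7.1.** *In the random graph model, $R([n])=\log_8n+O_P(1)$.*

*Proof.* For $0<u\le1$ define
$$V_k(u):=\sum_sq_su^sP_s(R\ge k),\qquad Q_k(u):=\sum_ss^{-1}q_su^sP_s(R\ge k).$$
Write $v_k:=V_k(1)$ and $g_k:=Q_k(1)$. The tree function $V_0$ satisfies $V_0=ue^{V_0-1}$. So $\delta:=1-V_0(u)$ is related to $u$ by $u=(1-\delta)e^\delta$.

Let $I_k$ and $I_k'$ indicate that the two parts of a merge have rank at least $k$. The indicator that their union has rank at least $k+1$ is
$$I_{k+1}+I'_{k+1}+I_kI'_k-I_{k+1}I'_k-I_kI'_{k+1}.$$
Lemma 2.1 therefore gives
$$2(\delta+V_k)V_{k+1}=V_k^2+2Q_{k+1},\qquad0\le Q_{k+1}\le2^{-k-1}V_{k+1}.\tag{7.1}$$
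At $u=1$ this reads $v_{k+1}=v_k/2+g_{k+1}/v_k$. Since $v_0=1$, it follows that
$$2^{-k}\le v_k\le(k+1)2^{-k}.$$

Now suppose that $2^{-j}\le\delta\le1/2$ and $v_j\le D\delta$. For $k\ge j$, (7.1) implies $(\delta+2V_k)V_{k+1}\le V_k^2$, that is,
$$1+\delta/V_{k+1}\ge(1+\delta/V_k)^2.$$
As $u\ge e^{-\delta^2}$, iteration yields
$$\sum_{s\le\delta^{-2}}q_sP_s(R\ge k)\le\frac{e\,\delta}{(1+1/D)^{2^{k-j}}-1}\qquad(k\ge j).\tag{7.2}$$

First apply (7.2), for large $k$, with $j=\lceil2k/3\rceil$, $\delta=(j+1)2^{-j}$ and $D=1$. The sizes above $\delta^{-2}$ contribute at most $\delta^2v_k$ to $g_k$, so $g_k\le Ck^32^{-7k/3}$. Since
$$2^{k+1}v_{k+1}\le2^kv_k+2\cdot4^kg_{k+1},$$
we obtain $v_k\le D2^{-k}$ for a constant $D$.

Next apply (7.2) with $\delta=2^{-j}$ to the sizes in $(4^{j-1},4^j]$, for $1\le j\le k$. This gives
$$g_k\le C\sum_{j\le k}8^{-j}\exp(-c2^{k-j})+4^{-k}v_k\le C8^{-k}.$$
By Proposition 3.2, the probability that $\Omega_n$ holds and some light cluster of size less than $N$ has rank at least $k$ is at most $C\,C_\varepsilon n8^{-k}$.

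The rank of a cluster exceeds the largest rank of its offspring by at most one. So if $\Omega_n$ holds and there is no such light cluster, induction over the at most $B$ larger light clusters gives $R([n])\le k+B$. Taking $k=\lceil\log_8n\rceil+d$ proves the upper bound.

For the lower bound, use $v_k\ge2^{-k}$ and $\sum_{s>x}q_s\le Cx^{-1/2}$. For a large constant $A$ they give
$$\sum_{s\le A4^k}q_sP_s(R\ge k)\ge2^{-k-1}.$$
Take $k=\lfloor\log_8n\rfloor-d$, with $d$ so large that $A4^k\le N$. Let $F$ be the indicator that a cluster has size at most $A4^k$ and rank at least $k$. Proposition 3.3 applies with $\nu\ge cn8^{-k}\ge c8^d$. Hence $P(R([n])<k)\le C8^{-d}$. ∎

**Remark 7.2.** Path compression changes neither sizes nor ranks. Theorem 7.1 therefore also gives the largest rank when union by rank is combined with path compression. For the compressed trees themselves, Theorems 6.1 and 7.1 give only upper bounds on the height.
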